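\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\gap}{\delta_{\min}^{(\alpha)}}

\begin{document}

\title[Small gaps for the rectangular billiard]
{A short construction of small gaps for the rectangular billiard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blomer, Bourgain, Radziwi{\l\l} and Rudnick proved that two of the first $N$
eigenvalues of a rectangular billiard lie within $O(N^{-1+\varepsilon})$ of
each other when the squared aspect ratio is an irrational square root of a
rational number. We deduce this from Pell's equation and one fixed polynomial
identity. The proof replaces $N^{\varepsilon}$ by $\exp(O(\sqrt{\log N}))$ for
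all $N$, and by a constant for infinitely many $N$. The first of these bounds
extends to every positive quadratic irrationality. We also shorten the proof
of their theorem on almost all rectangles.
\end{abstract}

\maketitle

\section{Introduction}

According to a conjecture of Berry and Tabor \cite{BT}, the spectrum of a
generic integrable system should locally resemble a Poisson process. A standard
test case is the rectangle with sides $\pi/\sqrt\alpha$ and $\pi$, whose
Dirichlet eigenvalues are $\alpha m^2+n^2$ for positive integers $m,n$. We
always take $\alpha>0$ irrational, so that these numbers are distinct. List them
as $\lambda_1<\lambda_2<\cdots$, and for $N\ge2$ put
$$
\gap(N)=\min_{1\le i<N}(\lambda_{i+1}-\lambda_i).
$$
The Poisson model predicts that this is about $1/N$.

\subsection{The size of $\gap(N)$}
Blomer, Bourgain, Radziwi{\l\l} and Rudnick \cite{BBRR} observed that
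$\gap(N)\gg1/N$ for every quadratic irrationality $\alpha$. Their main theorem
\cite[Theorem 1.1]{BBRR} is the nearly matching bound
\begin{equation}\label{old}
\gap(N)\ll N^{-1+\varepsilon}\qquad\text{for all $\varepsilon>0$ and all $N$},
\end{equation}
when $\alpha^2$ is rational. (Constants may depend on $\alpha$ throughout, and
on $\varepsilon$ when it occurs.) Carmon \cite{Ca} recast their argument and
extended it to all positive quadratic irrationalities. He states the bound for
infinitely many $N$, but his construction with $\varepsilon$ fixed covers all $N$.

The purpose of this note is to give a simpler proof of \eqref{old}. It yields
somewhat more.

\begin{theorem}\label{thm:main}
Let $\alpha=\sqrt r$ be irrational, where $r>0$ is rational. Then
\begin{equation}\label{new}
\gap(N)\le \frac{\exp\big(O(\sqrt{\log N})\big)}{N}\qquad\text{for all }N\ge2.
\end{equation}
In particular \eqref{old} holds. Moreover, $\gap(N)\ll1/N$ for infinitely
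many $N$.
\end{theorem}

The last assertion is sharp, by the lower bound just quoted. A bound $O(1/N)$
for all $N$ is known when $\alpha$ is a positive rational multiple of a square
in a real quadratic field \cite{BBRR,Ca}, but $\sqrt r$ is never of this kind,
since its conjugate is negative.

A few more lines give the general quadratic case.

\begin{theorem}\label{thm:quadratic}
The bound \eqref{new} holds for every quadratic irrationality $\alpha>0$.
\end{theorem}

We finish with a short, independent proof of the metric counterpart
\cite[Theorem 1.2]{BBRR}. For finer metric results see \cite{AEM,BR}.

\begin{theorem}\label{thm:metric}
The bound \eqref{old} holds for Lebesgue almost every $\alpha>0$.
\end{theorem}

\subsection{The method and its sources}
As in \cite{BBRR}, small gaps come from small values of $\alpha ab-cd$, and
these come from a solution $u$ of Pell's equation. One has to write both
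$u^n+u^{-n}$ and $(u^n-u^{-n})/\sqrt D$ as products of two integers of nearly
equal size. For even $n$ the second number is essentially a difference of
squares, so the difficulty lies in the first.

Both earlier proofs meet it by using the divergence of $\sum 1/p$ to select,
for each $\varepsilon$, a set of odd primes with $\prod(1-1/p)$ within
$\varepsilon$ of $1/2$. In \cite{BBRR} the divisor is then a least common
multiple, whose size is found from greatest common divisor laws for Chebyshev
polynomials and inclusion--exclusion. In \cite{Ca} it is a value of a
cyclotomic polynomial, whose size is found from its M\"obius product.

Our observation is that no such selection is needed. The polynomial
$(X^{105}+1)/(X+1)$ is a product of two integer polynomials of \emph{exactly}
the same degree, and an exact splitting can be iterated without upsetting the
balance. Thus one identity serves for every $\varepsilon$, and the factors need
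only be bounded from above, by the triangle inequality. We use no information
on the distribution of primes, no divisibility sequences, and no
inclusion--exclusion or M\"obius inversion.

Three ideas used here are due to Carmon \cite{Ca}: to factor traces by
symmetric cyclotomic forms, to pair such a factorization with a difference of
squares, and to reach a general quadratic $\alpha$ by multiplying the unit by a
power of $\alpha$. The degrees of divisors of $X^n\pm1$ were studied by
Thompson \cite{Th}, and the splitting for $n=105$ is an instance of her results;
we verify it directly. The proof of Theorem~\ref{thm:metric} keeps the second
moment scheme of \cite{BBRR}. Giving all variables the same length lets us
dispense with the zeta function, and van der Corput's derivative test takes the
place of the bounds from Vinogradov's method.

\section{The reduction to products}

The following is a variant of the reduction in \cite[Section 3]{BBRR}.

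\begin{lemma}\label{lem:gap}
Put $\kappa=9(1+\alpha)/\sqrt\alpha$. If $a,b,c,d\le M$ are positive integers,
then
$$
\gap(N)\le 8\,|\alpha ab-cd|\qquad\text{for all }N\ge\kappa M^2.
$$
\end{lemma}

\begin{proof}
We may assume $a\ge b$ and $c\ge d$. Then
$$
\alpha(2a+b)^2+(2c-d)^2\qquad\text{and}\qquad \alpha(2a-b)^2+(2c+d)^2
$$
are eigenvalues with difference $8(\alpha ab-cd)\ne0$. Neither exceeds
$X=9(1+\alpha)M^2$, and there are at most
$\sqrt{X/\alpha}\cdot\sqrt X=\kappa M^2$ eigenvalues up to $X$.
\end{proof}

\section{An identity of degree 105}

For $e\mid105$ let $F_e(X,Y)=\prod_\zeta(X+\zeta Y)$, where $\zeta$ runs over
the primitive $e$-th roots of unity. This is the homogenized $e$-th cyclotomic
polynomial evaluated at $(X,-Y)$, so it has integer coefficients and degree
$\varphi(e)$. Sorting the $105$-th roots of unity by their order, we get
\begin{equation}\label{identity}
X^{105}+Y^{105}=(X+Y)\,A(X,Y)\,B(X,Y),
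\end{equation}
where $A=F_5F_{105}$ and $B=F_3F_7F_{15}F_{21}F_{35}$. These forms have the same
degree:
$$
4+48\;=\;52\;=\;2+6+8+12+24.
$$
On pairing $\zeta$ with $\bar\zeta$, each of them becomes a product of $26$
positive definite forms $X^2+2\operatorname{Re}(\zeta)XY+Y^2$. Hence $A$ and $B$
are symmetric, and
\begin{equation}\label{size}
0<A(X,Y),\,B(X,Y)\le(|X|+|Y|)^{52}\qquad\text{for real }(X,Y)\ne(0,0).
\end{equation}

Let $D$ be a positive integer which is not a square, and write $\xi'$ for the
conjugate of $\xi\in\Z[\sqrt D]$.

\begin{lemma}\label{lem:split}
Let $\xi\in\Z[\sqrt D]$ satisfy $\xi\ge1$ and $|\xi'|\le\xi/2$, and let $L$ be a
power of $105$. Then $\xi^L+(\xi')^L=cd$ with positive integers
$c,d\le 2^{53}\xi^{(L+1)/2}$.
\end{lemma}

\begin{proof}
Write $L=105^k$ and $\xi_j=\xi^{105^j}$. Applying \eqref{identity} $k$ times
gives $\xi^L+(\xi')^L=cd$ with
$$
c=(\xi+\xi')\prod_{j=0}^{k-1}A(\xi_j,\xi_j'),\qquad
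d=\prod_{j=0}^{k-1}B(\xi_j,\xi_j').
$$
Every factor is positive, lies in $\Z[\sqrt D]$ and equals its conjugate, so it
is a positive integer. By \eqref{size}, each of the two products over $j$ is at
most
$$
\prod_{j=0}^{k-1}\xi_j^{52}\big(1+2^{-105^j}\big)^{52}\le 2^{52}\xi^{(L-1)/2},
$$
because $52\sum_{j<k}105^j=(L-1)/2$ and
$\prod_j(1+2^{-105^j})\le\sum_{n\ge0}2^{-n}=2$. Since $\xi+\xi'\le2\xi$ and
$\xi\ge1$, the lemma follows.
\end{proof}

\section{Square roots: Proof of Theorem \ref{thm:main}}\label{sec:main}

Write $\alpha=\sqrt D/s$ with positive integers $D,s$. A nontrivial solution of
Pell's equation provides $u\in\Z[\sqrt D]$ with $u>2$ and $u'=1/u$. Let $L$ be a
power of $105$ and $m$ a positive integer. No constant below depends on $L$ or
$m$.

Lemma~\ref{lem:split} with $\xi=u^{2m}$ gives
$$
u^{2Lm}+u^{-2Lm}=cd,\qquad c,d\ll u^{(L+1)m}.
$$
On the other hand $u^{\pm Lm}=x\pm y\sqrt D$ with positive integers
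$x,y\le u^{Lm}$, so
$$
u^{2Lm}-u^{-2Lm}=4xy\sqrt D=\alpha ab,\qquad a=4x,\quad b=sy.
$$
Subtracting, we find $cd-\alpha ab=2u^{-2Lm}$. By Lemma~\ref{lem:gap} there is a
constant $C\ge1$ such that
\begin{equation}\label{key}
\gap(N)\le16\,u^{-2Lm}\qquad\text{whenever }N\ge Cu^{2(L+1)m}.
\end{equation}

To prove \eqref{new} we may assume that $N$ is large. Choose $L$ with
$\sqrt{\log N}\le L<105\sqrt{\log N}$, and then the largest $m$ permitted in
\eqref{key}. Thus $m\asymp\sqrt{\log N}$ and $N<Cu^{2(L+1)(m+1)}$, so that
$$
N\gap(N)\le16\,Cu^{2(L+m+1)}=\exp\big(O(\sqrt{\log N})\big).
$$
For the last assertion of the theorem, take $m=1$ and
$N=\lceil Cu^{2(L+1)}\rceil$ in \eqref{key}, and let $L$ run through the powers
of $105$. \qed

\begin{remark}
No smaller odd exponent $n>1$ admits a splitting like \eqref{identity}. Such an
$n$ has at most two distinct prime factors, so $X^n+1$ has an irreducible factor
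of degree $\varphi(n)\ge 8n/15>n/2$.
\end{remark}

\section{All quadratic irrationalities: Proof of Theorem \ref{thm:quadratic}}

Let $\alpha\in\Q(\sqrt D)$, and fix a positive integer $s$ such that
$\beta=s\alpha/\sqrt D$ lies in $\Z[\sqrt D]$. With $u,L,m$ as in
Section~\ref{sec:main}, put
$$
\xi=\beta u^{2m},\qquad \eta=\xi^{(L-1)/2}u^m=x+y\sqrt D,
\qquad\text{so that}\qquad \xi^L=\beta\eta^2.
$$
For $m\ge m_0(\alpha)$ we have $\xi\ge1$ and $|\xi'|\le\xi/2$. Then
$|\eta'|<\eta$, so $x$ and $y$ are positive integers, and
$x,y\le\eta\le\xi^{(L+1)/2}/\beta$. Take $c,d$ from Lemma~\ref{lem:split}, and
again let $a=4x$, $b=sy$. All four numbers are $O(\xi^{(L+1)/2})$, and
$$
cd-\alpha ab=\big(\beta\eta^2+\beta'(\eta')^2\big)-\beta\big(\eta^2-(\eta')^2\big)
=(\beta+\beta')(\eta')^2.
$$
Now $\xi^{L+1}=\beta^{L+1}u^{2(L+1)m}$ and
$(\eta')^2=|\beta'|^{L-1}u^{-2Lm}$. Hence Lemma~\ref{lem:gap} gives a constant
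$C=C(\alpha)\ge1$ such that
$$
\gap(N)\le C^Lu^{-2Lm}\qquad\text{whenever }N\ge C^Lu^{2(L+1)m},\quad m\ge m_0.
$$
For large $N$ choose $L\asymp\sqrt{\log N}$ as before, and let $m$ be the
largest integer with $C^Lu^{2(L+1)m}\le N$. Then $m\asymp\sqrt{\log N}$, so
$m\ge m_0$, and
$$
N\gap(N)\le C^{2L}u^{2(L+m+1)}=\exp\big(O(\sqrt{\log N})\big).
$$
This is \eqref{new}. \qed

\section{Almost all $\alpha$: Proof of Theorem \ref{thm:metric}}

Let $H$ be a large integer. Let $\mu$ be the distribution of $\log(n_1/n_2)$,
where $n_1,n_2$ are independent uniformly chosen integers in $(H,2H]$. Let $\nu$
be the distribution of $\log(x_1/x_2)$, where $x_1,x_2$ are independent and
uniform in $[1,2]$. Their Fourier transforms are $\widehat\mu=|P|^2$ and
$\widehat\nu=|I|^2$, where
$$
P(t)=\frac1H\sum_{H<n\le2H}(n/H)^{it},\qquad I(t)=\int_1^2x^{it}\,dx.
$$
We use van der Corput's test \cite[Theorems 5.9, 5.11 and 5.13]{Ti}: if
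$j\ge2$ and $F$ is a smooth real function with $|F^{(j)}|\asymp\Lambda$ on
$[H,2H]$, then
\begin{equation}\label{vdc}
\frac1H\sum_{H<n\le2H}e^{2\pi iF(n)}\ll\Lambda^{\sigma}+H^{-4/2^j}\Lambda^{-\sigma},
\qquad \sigma=\frac1{2^j-2}.
\end{equation}
The constant depends only on $j$ and on the constants in the hypothesis.

\begin{lemma}\label{lem:fourier}
For each $K\ge1$ there is $0<\rho<1$ such that
$\widehat\mu(t)-\widehat\nu(t)\ll_K H^{-\rho}$ for $|t|\le H^K$.
\end{lemma}

\begin{proof}
As $|P|,|I|\le1$, it suffices to bound $P-I$. Since $P$ is a Riemann sum for
$I$, we have $|P(t)-I(t)|\le|t|/H$, which settles the range $|t|\le H^{1/2}$.
In the remaining range $I(t)\ll H^{-1/2}$, and there is an integer
$2\le j\le K+2$ for which $\Lambda=|t|H^{-j}$ lies in $[H^{-3/2},H^{-1/2}]$.
Apply \eqref{vdc} to $F(x)=(t/2\pi)\log x$. Since $4/2^j\ge2\sigma$, we get
$P(t)\ll H^{-\sigma/2}$.
\end{proof}

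Fix an integer $k\ge1$, on which constants may now depend. Put $T=(2H)^{4k-2}$,
let $w$ be the uniform probability density on $[0,1/T)$, and define
$$
f_\ell=\mu^{*\ell}*w,\qquad g_\ell=\nu^{*\ell}*w.
$$
We shall show that $f_{2k}$ rarely vanishes on $[-k,k]$, by comparing it with
$g_{2k}$. The density of $\nu$ is continuous, bounded, and positive on
$(-\log2,\log2)$. As $2\log2>1$, it follows that, uniformly in $H$,
\begin{equation}\label{g}
\|g_{2k-1}\|_2\ll1,\qquad g_{2k}\gg1\ \text{ on }[-k,k].
\end{equation}

The atoms of $\mu^{*(2k-1)}$ have the form $\log(p/q)$ with positive integers
$p,q\le\sqrt T$, so they are at least $1/T$ apart. Hence $\|f_{2k-1}\|_2^2$ is
$T$ times the probability that two independent samples $\log(p_1/q_1)$ and
$\log(p_2/q_2)$ agree, that is, that $p_1q_2=p_2q_1$. The two sides are
independent products of $4k-2$ random integers from $(H,2H]$. By the divisor
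bound, such a product takes any given value with probability
$O(H^{-(4k-2)+\varepsilon})$. Therefore
\begin{equation}\label{f}
\|f_{2k-1}\|_2^2\ll H^\varepsilon.
\end{equation}

For $|t|\le T^3$, Lemma~\ref{lem:fourier} with $K=24k$ gives
$$
\widehat\mu(t)^{2k}-\widehat\nu(t)^{2k}\ll
H^{-\rho}\big(\widehat\mu(t)^{2k-1}+\widehat\nu(t)^{2k-1}\big).
$$
For $|t|>T^3$ we bound the left side by $1$ and use
$|\widehat w(t)|\le2T/|t|$. Plancherel's theorem, \eqref{g} and \eqref{f} now
yield
$$
\|f_{2k}-g_{2k}\|_2^2\ll
H^{-2\rho}\big(\|f_{2k-1}\|_2^2+\|g_{2k-1}\|_2^2\big)+T^{-1}\ll H^{-\rho}.
$$
In view of \eqref{g}, the zeros of $f_{2k}$ in $[-k,k]$ form a set of measure
$O(H^{-\rho})$.

Let $H$ run through the powers of $2$. By the Borel--Cantelli lemma, almost
every $\alpha\in[e^{-k},e^k]$ satisfies $f_{2k}(\log\alpha)>0$ for all large
$H$. Then $\log\alpha$ is within $1/T$ of an atom of $\mu^{*2k}$. Grouping the
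$4k$ integers that define this atom into four products of $k$, we obtain
positive integers $a,b,c,d\le(2H)^k$ with
$$
\Big|\log\alpha-\log\frac{cd}{ab}\Big|\le\frac1T,\qquad\text{whence}\qquad
|\alpha ab-cd|\ll\frac{H^{2k}}{T}\ll H^{2-2k}.
$$
Given a large $N$, take the largest such $H$ with $\kappa(2H)^{2k}\le N$. Then
$H^{2k}\asymp N$, and Lemma~\ref{lem:gap} gives $\gap(N)\ll N^{-1+1/k}$. After
discarding one null set for each $k$, this holds for every remaining $\alpha$
and all integers $k\ge\max(1,|\log\alpha|)$, which proves
Theorem~\ref{thm:metric}. \qed

\begin{thebibliography}{9}

\bibitem{AEM}
C. Aistleitner, D. El-Baz, M. Munsch,
\emph{Difference sets and the metric theory of small gaps},
{\tt arXiv:2108.02227}.

\bibitem{BT}
M. V. Berry, M. Tabor,
\emph{Level clustering in the regular spectrum},
Proc. Roy. Soc. London A 356 (1977), 375--394.

\bibitem{BBRR}
V. Blomer, J. Bourgain, M. Radziwi{\l\l}, Z. Rudnick,
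\emph{Small gaps in the spectrum of the rectangular billiard},
Ann. Sci. \'Ec. Norm. Sup\'er. (4) 50 (2017), 1283--1300;
{\tt arXiv:1604.02413}.

\bibitem{BR}
V. Blomer, M. Radziwi{\l\l},
\emph{Small gaps in the spectrum of tori: asymptotic formulae},
{\tt arXiv:2108.11162}.

\bibitem{Ca}
D. Carmon,
\emph{Evenly divisible rational approximations of quadratic irrationalities},
{\tt arXiv:1612.00382}.

\bibitem{Th}
L. Thompson,
\emph{Polynomials with divisors of every degree},
{\tt arXiv:1111.5401}.

\bibitem{Ti}
E. C. Titchmarsh,
\emph{The theory of the Riemann zeta-function},
2nd ed., revised by D. R. Heath-Brown, Oxford University Press, 1986.

\end{thebibliography}
\end{document}
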